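\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\uX}{\underline X}
\newcommand{\uU}{\underline U}
\newcommand{\uh}{\underline h}

\begin{document}

\title{Line shape and velocity of the free flow and jam modes of the Nagel-Schreckenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Simulations of the Nagel-Schreckenberg model show a free flow ridge and a jam ridge in the dynamical structure factor. We determine both rigorously, in the stationary state and for every $v_{\max}$ and $0<P<1$, in the limit where the density $\eps$ of cars or of empty cells is small. For wave numbers $k\sim\eps^{s}$ with $1<s<2$, the spectral weight forms a single ridge. It has the Kardar-Parisi-Zhang line shape and the width $2\sqrt{2\eps}\,P(1-P)|k|^{3/2}$. Its slope is $v_{\max}-P-2P(1-P)\rho$ in free flow and $-(1-P)+2P(1-P)(1-\rho)$ in the jam. To this order the jam velocity is independent of $v_{\max}$, but it does depend on the density.
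\end{abstract}

\section{Introduction}

The cellular automaton of Nagel and Schreckenberg~\cite{NS} describes $\rho L$ cars on a ring of $L$ cells. Car $i$ has a position $r_i$, a velocity $v_i\in\{0,\dots,V\}$ with $V=v_{\max}$, and a gap of $g_i$ empty cells (holes) ahead. In each step all cars perform
\[
u_i=\min(v_i+1,V,g_i),\qquad v_i\mapsto\max(0,u_i-\xi_i),\qquad r_i\mapsto r_i+v_i ,
\]
where the independent coins $\xi_i$ equal $1$ with probability $P$ and $0$ otherwise.

L\"ubeck, Roters and Usadel~\cite{LRU} measured the dynamical structure factor $S(k,\omega)$. They found a ridge of slope $v_{\rm f}=V-P$ and, at larger densities, a ridge of negative slope $v_{\rm j}$ that appeared to depend on $P$ alone. Later measurements also gave a density independent jam velocity~\cite{NLS}, and the speed $1-P$ of the front of a compact jam was used to estimate the onset of jamming~\cite{GK}. Whether the two ridges signal a phase transition was disputed~\cite{RLU,Ch}.

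The case $V=1$ is exactly solvable~\cite{SSNI} and belongs to the Kardar-Parisi-Zhang (KPZ) class~\cite{Jo}. For $V\ge2$ the stationary state is unknown. The most precise account of its correlations is that of de Gier, Schadschneider, Schmidt and Sch\"utz~\cite{dG}. They predicted the KPZ scaling function of Pr\"ahofer and Spohn~\cite{PS} from nonlinear fluctuating hydrodynamics and confirmed it by simulation, with numerically measured coefficients. We know of no proof for $V\ge2$ in any regime.

Here we prove this scaling form at both ends of the density range, with explicit coefficients and uniformly in the size of the ring. The proof compares the automaton with reflected Brownian motions, a method used for queues and last passage percolation in~\cite{GW,BM,BS}. Two difficulties are specific to the present problem: holes can push one another, and the unknown stationary state might be phase separated.

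\section{Analysis and Results}

Take any stationary state, averaged over translations. Let $\eta_{r,t}\in\{0,1\}$ be the occupation of cell $r$ at time $t$. We regard the dynamical structure factor as the positive measure defined by
\[
\langle\eta_{r,t}\,\eta_{0,0}\rangle-\rho^2=\int e^{i(kr-\omega t)}\,S(dk,d\omega).
\]
Up to normalization, this is the quantity of~\cite{LRU} for the whole ring and an infinite observation time.

Let $g(y)$ be the second moment of the Baik-Rains distribution with parameter $y$, in the convention of~\cite{PS}. The KPZ scaling function $f=g''/4$ is an even probability density. We write $\hat f(q)=\int e^{iqy}f(y)\,dy$. The two cases to be treated are
\begin{align*}
\text{free flow:}&\quad \eps=\rho, & v_*=v_{\rm f}&=V-P-2P(1-P)\rho,\\
\text{jam:}&\quad \eps=1-\rho, & v_*=v_{\rm j}&=-(1-P)+2P(1-P)(1-\rho).
\end{align*}
In both we put $\Gamma=2\sqrt{2\eps}\,P(1-P)$ and take $k$ and $\omega-v_*k$ in $(-\pi,\pi]$.

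\begin{theorem}
Fix $V\ge1$, $0<P<1$ and $0<\kappa<1/2$. In either case let $\eps\to0$, with arbitrary $L\ge\eps^{-7}$ and a length scale $\eps^{-1-\kappa}\le l\le\eps^{-2+\kappa}$. Then
\begin{equation}\label{main}
\frac l\eps\int F\Bigl(lk,\frac{l^{3/2}(\omega-v_*k)}{\Gamma}\Bigr)S(dk,d\omega)
\longrightarrow\int\frac{dq}{2\pi}\,\bigl\langle F(q,|q|^{3/2}\Omega)\bigr\rangle
\end{equation}
for every bounded continuous $F(q,\nu)$ that vanishes for large $|q|$. Here $\Omega$ is a random variable with $\langle e^{i\tau\Omega}\rangle=\hat f(|\tau|^{2/3})$.
\end{theorem}

Thus the weight at wave number $k$ is distributed as $\omega=v_*k+\Gamma|k|^{3/2}\Omega$, and any other ridge has vanishing relative weight. The spread of $\omega/k$ is $\Gamma l^{-1/2}=O(\eps^{1+\kappa/2})$, so the terms of order $\eps$ in $v_*$ are resolved. In particular, the jam ridges at densities $1-\eps$ and $1-2\eps$ lie many line widths apart.

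The rest of this section is the proof. Constants $c,C>0$ never depend on $\eps$, $L$ or the initial state. We put $\lambda=\eps^{-\alpha}$, where $\alpha>0$ is small and will be fixed later. The symbol $\Lambda$ denotes a power of $\lambda$ with an absolute exponent, which may change from line to line. An event holds with overwhelming probability (w.o.p.) if it fails with probability smaller than every power of $\eps$. Labels and times are rounded without comment.

\subsubsection{Cars and holes as particles.}
We call the $N=\eps L$ cars (free flow) or holes (jam) particles, and continue the ring periodically. Particle $n$ has its own coins $\xi_n$, and $W_n$ is the walk with increments $\xi_n-P$. We shall define coordinates $x_n$ that increase with $n$. The \emph{delay} is $D_n=x_n-W_n$.

Cars are numbered from front to back, and $x_n=(V-P)t-r_n$. Car $n$ is \emph{in contact} if $x_n-x_{n-1}\le V$. The delay never decreases. Out of contact its increment is $V-u_n$, which never rises, and which falls by one after each step with $\xi_n=0$ until it vanishes. A period without contact therefore adds a delay of at most $V^2(1+\text{longest run of ones in }\xi_n)$.

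Holes are numbered from left to right, and $x_n=r_n+(1-P)t$, where $r_n$ is now the position of the hole. A car that advances by $v$ cells shifts the first $v$ holes of its gap one cell to the left. We let a car with $u\ge1$ use the coin of the $u$th hole of its gap, which does not change the law of the process. There are three possibilities for a hole.
\begin{itemize}
\item If its rank in the gap is $u$, its delay is unchanged.
\item If its rank is larger, it is \emph{blocked}, and $D_n$ rises by $1-\xi_n$.
\item If its rank is smaller, it is \emph{pushed}, and $D_n$ falls by $\xi_n$.
\end{itemize}
We consider only states that can occur after an update. In these a moving car has a hole directly behind it. Hence $D_n$ changes only when $x_n-x_{n-1}\le2$, which is our definition of contact for holes. A push also requires $x_{n+1}-x_n=1$. Let $\mathcal C_n(t)$ count the steps begun in contact.

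The first lemma shows that pushes cannot accumulate near the rear of a cluster of holes, whatever lies ahead. Its proof uses a discrete form of the principle of Reiman and Williams~\cite{RW} that reflection terms do not charge corners.

\begin{lemma}\label{push}
For every $K\ge1$ there are $A_K,c_K,C_K>0$ such that the following holds for every initial state, every hole $n$ and all $t,y\ge1$. With probability at least $1-C_Kte^{-c_Ky}$, the process $D_n-c_K\mathcal C_n$ falls by at most $y$ over each interval in $[0,t]$ throughout which $x_{n+K}-x_n\ge A_K$.
\end{lemma}

\begin{proof}
We use induction on $K$, with $A_0=0$ and $c_K\le1$. Write $a=x_n-x_{n-1}$ and $b=x_{n+1}-x_n$. For a large integer $M$ put $A_K=A_{K-1}+2M^2+3$. A \emph{block} starts when $a\le2$ and $x_{n+K}-x_n\ge A_K$. It ends after $M$ contact steps or $M^2$ steps, whichever comes first. Let $\sigma$ be its length, and count $t,W,D,\mathcal C$ from its start. We claim that, uniformly in the starting state,
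\begin{equation}\label{drift}
\langle D_n(\sigma)\rangle\ge cM .
\end{equation}
This suffices. For small $c_K$, the increments of $D_n-c_K\mathcal C_n$ over successive blocks are then bounded, with uniformly positive conditional means. By Azuma's inequality, the probability that some run of consecutive blocks begun before $t$ has a sum below $-y$ is at most $Cte^{-cy}$. On an interval as in the lemma the process changes only inside blocks, and at most two of these are incomplete.

\emph{Gain from blocking.} Since $a\ge1$, we have $2\mathcal C_n\ge D_n-D_{n-1}-D_{n-1}^{\,\prime}$ with $D_{n-1}^{\,\prime}=0$; explicitly, $D_n\le\mathcal C_n$, and $D_{n-1}\ge-\mathcal C_n$ because hole $n-1$ is pushed only when $a=1$. Thus
\[
2\mathcal C_n\ge D_n-D_{n-1}\ge W_{n-1}-W_n-1 ,
\]
and the central limit theorem gives $\langle\mathcal C_n(\sigma)\rangle\ge cM$.

From any contact state, with probability at least $c$, within $t_1=2V+4$ steps either $D_n$ rises or a step begins with $b\le2$. Indeed, as long as $b>2$ we can force a rise by prescribing boundedly many coins. If $a=1$, then either hole $n$ is blocked, or $\xi_n=1$ produces $a=2$. If $a=2$, the choice $\xi_{n-1}=\xi_n=1$ holds both holes in place. If the gap containing hole $n-1$ is shorter than $2V$, we set its other coins to $0$, so that its car advances to gap $1$ and stops. Now the choice $\xi_{n-1}=1$, $\xi_n=0$ makes hole $n$ join this gap. Its rank is then either $2$ in front of a standing car or larger than $V$. So it is blocked, and $\xi_n=0$ raises $D_n$.

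Let $\mathcal T$ count the steps of the block begun with $b\le2$ and $a\le t_1+2$. They include all pushes of hole $n$. Starting the above trial at contact times at least $t_1$ apart, we obtain for large $M$
\begin{equation}\label{first}
\langle D_n(\sigma)\rangle\ge cM-2\langle\mathcal T\rangle .
\end{equation}
Distances between holes change by at most one per step. If $b(0)>M^2+2$, which is automatic for $K=1$, then $\mathcal T=0$ and (\ref{drift}) follows.

\emph{Gain from triple contacts.} Otherwise $x_{n+K}-x_{n+1}\ge A_{K-1}$ throughout the block. Put
\[
D'(t)=c_{K-1}\mathcal C_{n+1}(t)+\max_{s\le t}\bigl[D_{n+1}(s)-c_{K-1}\mathcal C_{n+1}(s)\bigr].
\]
Writing $d$ for the increment in one step, we have $c_{K-1}\,d\mathcal C_{n+1}\le dD'\le1$. By induction, $0\le D'-D_{n+1}\le\log^2M$ throughout the block, except with probability $O(M^{-10})$.

The vector $z=(a,\,b+D'-D_{n+1})$ satisfies $dz=d\mathbf W+d\mathbf D$, where
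\[
\mathbf W=(W_n-W_{n-1},\,W_{n+1}-W_n),\qquad \mathbf D=(D_n-D_{n-1},\,D'-D_n).
\]
The total variation of $D_n$ and the total decrease of $D_{n-1}$ are at most $M$, and $D_{n-1}\le M+1+W_n-W_{n-1}$. Since $D_{n+1}$ changes only when $b\le2$, also $D_{n+1}\le M+3+\max|W_{n+1}-W_n|$. Summing over the block, we get $\langle\sum|d\mathbf D|\rangle\le CM$.

The increment $d\mathbf W$ is bounded and centered, with nondegenerate covariance. The conditional mean of $|z+d\mathbf W|-|z|$ is therefore at least $c/|z|$. As $\langle|z(\sigma)-z(0)|\rangle\le CM$, it follows that $\langle\sum1/|z|\rangle\le CM$.

Let $\chi(z)=\chi_0(\log|z|/\log M)$, where $\chi_0$ decreases smoothly from $1$ on $(-\infty,1/4]$ to $0$ on $[1/2,\infty)$. The function $z_2\chi(z)$ is bounded by $\sqrt M$. Its gradient is $(0,\chi)+O(1/\log M)$ and its Hessian is $O(1/(|z|\log M))$. We sum its Taylor expansion over the block, with $\chi$ evaluated at the start of each step. The martingale term has mean zero, so
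\[
\Bigl\langle\sum\chi\,(dD'-dD_n)\Bigr\rangle=O(M/\log M).
\]
Outside the exceptional event, $\chi=1$ at all steps counted by $\mathcal T$. Hence $(1-\chi)\,dD_n\ge0$ and $\sum\chi\,dD'\ge c_{K-1}\mathcal T$. Consequently
\[
\langle D_n(\sigma)\rangle\ge c_{K-1}\langle\mathcal T\rangle-O(M/\log M).
\]
Adding $c_{K-1}/2$ times (\ref{first}) proves (\ref{drift}) for large $M$. \qed
\end{proof}

\subsubsection{Comparison with Brownian motions.}
From now on we put $X_n=\eps x_n$ and let one step last for a time $P(1-P)\eps^2$. The mean spacing is then $1$, and $\eps W_n$ has unit variance per unit time. The time $T_*=\eps^{-2}$ comprises $O(\eps^{-4})$ steps.

For independent standard Brownian motions $B_p$ define
\[
G(m,s;n,t)=\max_{s=s_m\le\dots\le s_{n+1}=t}\ \sum_{p=m}^n\bigl[B_p(s_{p+1})-B_p(s_p)\bigr].
\]
We abbreviate $j=n-m+1$ and $\Delta=t-s$. The \emph{Brownian system} is
\[
\hat X_n(t)=\max_{m\le n}\bigl[\hat X_m(0)+G(m,0;n,t)\bigr].
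\]
Here particle $n$ follows $B_n$ and is reflected from particle $n-1$. We call a maximizing $m$ an \emph{exit label}. We use four known facts.
\begin{description}
\item[(B1)] $G/\sqrt\Delta$ is distributed as the largest eigenvalue of a $j\times j$ GUE matrix~\cite{Ba}. By~\cite{LR}, $\Pr(|G-2\sqrt{j\Delta}|\ge y\sqrt\Delta\,j^{-1/6})\le Ce^{-cy^{3/2}}$ for all $y\ge0$.
\item[(B2)] Independent exponential spacings of mean $s$ are invariant, and each particle is then a Brownian motion with drift $1/s$. The same holds if there is a first particle and it is given this drift~\cite{OY,FSW}.
\item[(B3)] For $s=1$, $\hat X_0(0)=0$ and $n=\lfloor t+2yt^{2/3}\rfloor$, the law of $t^{-1/3}(\hat X_n(t)-n-t)$ tends to the Baik-Rains distribution with parameter $y$ as $t\to\infty$~\cite{FSW}.
\item[(B4)] For fixed $B_p$, enlarging the initial spacings, or removing the drift of a first particle, enlarges all later spacings. Also, if the exit label of $(n+1,t)$ in one system is at most that of $(n,t)$ in a second, then $\hat X_{n+1}(t)-\hat X_n(t)$ is at least as large in the second. Both statements follow by exchanging pieces of crossing paths, as in~\cite{CP}.
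\end{description}

Couple $\eps W_p$ to $B_p$ for $N$ consecutive labels by the strong approximation of~\cite{KMT}, and use independent $B_p$ for the other labels. The maximal error up to time $T_*$, measured in cells, has an exponential moment bounded by $\eps^{-C}$. So does the longest run of ones in $\xi_p$.

Follow particle $n$ backwards in time to its last contact, pass to particle $n-1$, and repeat. Each passage uses at least one step. For cars and holes alike, this gives for $t\le T_*$
\begin{equation}\label{upper}
X_n(t)\le\max_{1\le j\le C\eps^{-4}}\Bigl[X_m(0)+G(m,0;n,t)+\eps\sum_{p=m}^n\zeta_p\Bigr].
\end{equation}
The $\zeta_p\ge0$ are independent of one another and of the initial state, and $\langle e^{c\zeta_p}\rangle\le\eps^{-C}$. In particular $\zeta_p\le\lambda$ w.o.p. There is a matching lower bound.

\begin{lemma}\label{lower}
Let $\delta=\lambda^2\eps$. For every initial state, $t\le T_*$ and $j\le\eps^{-4}$, w.o.p.
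\[
X_n(t)\ge\min_{0\le i\le\eps^{-5}}\bigl[X_{m+i}(0)-\delta i\bigr]+G(m,0;n,t)-\lambda\eps j .
\]
\end{lemma}

\begin{proof}
For cars this is immediate, since the delays are nondecreasing and $X_p\ge X_{p-1}$.

For holes, start a Brownian system $\tilde X$ with labels $m,\dots,m+\eps^{-5}$. Place $\tilde X_m(0)$ at the displayed minimum, and take independent exponential spacings of mean $\lambda\eps$. Then $\tilde X_p(0)\le X_p(0)$ for all these labels w.o.p. By (B2) and (B4), with probability $1-O(\eps^{-9}\lambda^{-K/2})$ we have $\tilde X_{p+K}-\tilde X_p\ge\sqrt\lambda\,\eps$ for all labels and all update times. As $K$ is arbitrary, we may assume this.

Let $\gamma=\lambda^{1/4}\eps$, keep $X$ constant between updates, and put
\[
e_p=\tilde X_p-X_p-\gamma(p-m).
\]
Then $e_p(0)\le0$. Comparison with the drifted system of (B2) gives $e_p\le C\eps^{-3}$ up to time $T_*$, w.o.p. From a point $(p,t')$ go back to the last time $s\le t'$ at which one of the following holds:
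\begin{enumerate}
\item[(i)] $\tilde X_p=\tilde X_{p-1}$;
\item[(ii)] $s$ is an update time and $X_{p+K}-X_p<A_K\eps$;
\item[(iii)] $s=0$.
\end{enumerate}
On $[s,t']$ the function $\tilde X_p-B_p$ is constant. By Lemma~\ref{push} and the coupling, $X_p-B_p$ falls by at most $\gamma$ there, w.o.p.\ simultaneously for all such intervals. Thus $e_p(t')\le e_p(s)+\gamma$. In case (i) this is at most $e_{p-1}(s)$, and we continue from $(p-1,s)$. In case (ii) it is at most
\[
e_{p+K}(s)-\sqrt\lambda\,\eps+A_K\eps+(K+1)\gamma\le e_{p+K}(s)-K\eps ,
\]
and we continue from $(p+K,s)$.

Suppose that $e_n(t)>\gamma$ and start from $(n,t)$. The value of $e$ never decreases from one point to the next, so the moves (ii) raise the label by at most $C\eps^{-4}$ in total. The procedure therefore stays in the range of labels and ends with (iii). This gives $e_n(t)\le\gamma$, a contradiction. Hence $X_n(t)\ge\tilde X_n(t)-\gamma j\ge\tilde X_m(0)+G(m,0;n,t)-\gamma j$. \qed
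\end{proof}

\subsubsection{Density fluctuations in the stationary state.}
Shift all $X_n$ by one uniform variable in $[0,\eps)$, so that the state is invariant under real translations. Define
\[
h(x,t)=\max\{n:X_n(t)\le x\},\qquad U(x,t)=x-t-h(x,t).
\]
The next lemma controls the inhomogeneity of the stationary state. The idea is that each large fluctuation raises the mean velocity $\bar u$ of $X_n$, while (\ref{upper}) leaves little room for an increase.

\begin{lemma}\label{tail}
For $1\le w\le1/\eps$, $|x|\le w$ and $H>0$,
\begin{equation}\label{tailb}
\Pr\bigl(|U(x,0)-U(0,0)|>H\bigr)\le\Lambda w^2\bigl(H^{-4}+\eps H^{-2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the mean velocity.} For $\Delta=T_*$, (B1) gives $\langle e^{2\eps G}\rangle\le Ce^{4\eps\sqrt{jT_*}}$. Jensen's inequality gives $\langle e^{2\eps^2\zeta_p}\rangle\le e^{2\lambda\eps^2}$. Exponentiate (\ref{upper}), bound the maximum by a sum, and apply the Cauchy-Schwarz inequality. During each time $T_*$, the quantity $\sup_n\langle e^{\eps(X_n-n)}\rangle$ then grows by a factor of at most
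\[
C\eps^{-4}\max_j\exp\bigl(\eps[2\sqrt{jT_*}-(1-\lambda\eps)j]\bigr)\le C\eps^{-4}\exp\frac{\eps T_*}{1-\lambda\eps}.
\]
Letting time tend to infinity on the fixed ring yields $\bar u\le1+\Lambda\eps$.

\emph{Step 2: spreading out clusters.} Lemma~\ref{lower} suggests replacing $X_n$ by the minimum of $X_p-\delta(p-n)$ over $p\ge n$. As $L$ is arbitrary, we need a version that is insensitive to rare distant failures of that lemma. With $\theta=\eps^4$ and $I=\eps^{-20}$ define
\begin{equation}\label{soft}
e^{-\theta\uX_n}=\frac1I\sum_J\ \max_{p\in J,\ p\ge n}e^{-\theta[X_p-\delta(p-n)]}.
\end{equation}
Here $J$ runs over all intervals of $I$ integers, and an empty maximum is zero. The sum converges because $X_p-p$ is periodic. The definition gives
\[
\uX_n\le X_p-\delta(p-n)\quad(p\ge n),\qquad \uX_{n+1}\ge\uX_n+\delta,\qquad \uX_{n+N}=\uX_n+N .
\]
Moreover $\uX_n$ moves by at most $C\eps$ per step and has mean velocity $\bar u$. Define $\uh$ and $\uU$ from $\uX$ as above.

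Let $\Delta\le T_*$, $j\le\eps^{-4}$ and $\gamma_j=2\sqrt{j\Delta}-\lambda\sqrt\Delta\,j^{-1/6}-\lambda\eps j$. We claim that w.o.p.
\begin{equation}\label{lowreg}
\uX_{m+j-1}(s+\Delta)\ge\uX_m(s)+\gamma_j-\eps .
\end{equation}
Condition on the state at time $s$. By Lemma~\ref{lower} and (B1), any given $J$ satisfies w.o.p.
\[
X_{p+j-1}(s+\Delta)\ge\min_{0\le i\le\eps^{-5}}[X_{p+i}(s)-\delta i]+\gamma_j\qquad\text{for all }p\in J .
\]
Inserting this in (\ref{soft}) lengthens each interval by $\eps^{-5}$. A finite set with consecutive distances $d_i$ meets exactly $I+\sum\min(d_i,I)$ intervals of length $I$. Applied to level sets, this shows that the lengthening multiplies the sum by at most $1+\eps^{-5}/I$.

For the intervals where the inequality fails, use $X_{p+j-1}(s+\Delta)\ge X_p(s)-C\eps^{-3}$. Since $\theta|\gamma_j|\le1$, their expected contribution relative to $e^{-\theta(\uX_m(s)+\gamma_j)}$ is smaller than every power of $\eps$. Markov's inequality now proves (\ref{lowreg}).

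With $m=\uh(y,s)+1$, inequality (\ref{lowreg}) shows that
\begin{equation}\label{height}
\uh(y+z,s+\Delta)-\uh(y,s)<j\quad\text{if}\quad
j\ge\frac{z^2}{4\Delta}+\lambda j^{1/3}+\frac{2\lambda\eps j^{3/2}}{\sqrt\Delta}.
\end{equation}
Only polynomially many labels and times occur below, so w.o.p.\ this holds for all of them.

\emph{Step 3: counting fluctuations.} Let
\[
\mathcal M(s)=\sup_{|y|\le w}\bigl[\uU(2s+y,s)-\uU(2s,s)\bigr].
\]
Assume $\lambda^3\sqrt w\le H\le w/\delta$ and put $\vartheta=w^2/H$. Cut $[0,T_*]$ into periods $[s,s+\vartheta]$, discarding a remainder. Call a period \emph{rough} if $\mathcal M(s)>H$. We follow the increments of $\uU(2t,t)$.

Over any time $\Delta\ge\vartheta$ the increment is at least $-\lambda^2(1+\Delta^{1/3}+\eps\Delta)$. This is (\ref{height}) with $z=2\Delta$ and $j=\Delta+\lambda^2(1+\Delta^{1/3}+\eps\Delta)$.

Over a rough period the increment is at least $H/2$. To see this, start from a point $2s+y$ at which the excess is above $H$. Take $z=2\vartheta-y$ and $j=z^2/4\vartheta+H/4$, so that $z-\vartheta-j\ge-H/2$. The condition in (\ref{height}) holds because $j\le C(\vartheta+H)$, and in the assumed range
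\[
\lambda(\vartheta+H)^{1/3}+\lambda\eps\,(w^2/H+H^2/w)\le CH/\lambda .
\]

If there are $\mathcal N$ rough periods, the others form at most $\mathcal N+1$ runs. By the inequalities of H\"older and Young, the total increment is w.o.p.\ at least
\[
\frac{\mathcal NH}2-\lambda^2\bigl[\mathcal N+1+(\mathcal N+1)^{2/3}T_*^{1/3}+\eps T_*\bigr]
\ge\frac{\mathcal NH}4-\Lambda T_*(H^{-2}+\eps).
\]
It is always polynomially bounded, and by Step 1 its mean is at most $(\bar u-1)_+T_*\le\Lambda\eps T_*$. Stationarity gives $\langle\mathcal N\rangle=\lfloor T_*/\vartheta\rfloor\Pr(\mathcal M>H)$, where $\mathcal M=\mathcal M(0)$. Hence $\Pr(\mathcal M>H)$ obeys the bound (\ref{tailb}) for $H\le w/\delta$; below $\lambda^3\sqrt w$ that bound is trivial. By translation invariance, $|\uU(x,0)-\uU(0,0)|$ obeys it too.

\emph{Step 4: return to the true positions.} We have $U=\uU+Q$ with $Q=\uh-h\ge0$. Suppose that $Q(0,0)\ge H$ for an integer $1\le H\le w/3\delta$, and put $n=\uh(0,0)-H+1$. Then $\uX_n\le0<X_n$ and $\uX_{n+H}>0$. Let $I'=\eps^{-10}$.

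If $\uX_{n+I'}-\uX_n\ge2\delta I'$, the labels $p\ge n+I'$ contribute a fraction of at most $e^{-\theta\delta I'}$ to (\ref{soft}). The other labels meet fewer than $I+I'$ intervals. Hence $\uX_n\ge X_p-\delta(p-n)-\eps$ for some $p\ge n$. This exceeds $-2\delta H$: use $X_p>0$ if $p<n+H$, and $X_p-\delta(p-n-H)\ge\uX_{n+H}$ otherwise. So $H$ points of $\uX$ lie in $(-2\delta H,0]$, and $\mathcal M>H/2$.

If $\uX_{n+I'}-\uX_n<2\delta I'$, then $(0,2\delta I']$ contains at least $I'/2$ points of $\uX$. Cut it into pieces of length $w$, each of which holds at most $w/\delta+1$ points. A fixed fraction of the pieces must hold at least $w/8\delta$ points. By Markov's inequality this has probability at most $C\Pr(\mathcal M>w/9\delta)$.

Thus $\Pr(Q(0,0)\ge H)\le C\Pr(\mathcal M>H/3)$, which proves (\ref{tailb}) for $H\le w/3\delta$. Monotonicity in $H$ extends it to $H\le2w/\eps$ at the cost of a power of $\lambda$. For larger $H$ the probability vanishes. \qed
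\end{proof}

\subsubsection{Local equilibrium.}
Now put
\[
w=\eps l,\qquad\mu=\eps^{-\kappa/100},\qquad R=\mu^{12}\sqrt w,\qquad T_1=R^3,
\]
so that $\mu^{100}\le w\le\mu^{-100}/\eps$. Choose $\alpha$ so small that every $\Lambda$ is at most $\mu^{1/4}$. Let $T_2=T_1+(\tau+o(1))(w/2)^{3/2}$ with fixed $\tau>0$.

Label the particles so that $h(0,0)=0$. Let $X^0$ be the stationary Brownian system of (B3), driven by the same $B_p$. We write $Y_n(t)=X_n(t)-n-t$, and likewise for Brownian systems.

\begin{lemma}\label{equil}
Outside an event of probability $\Lambda/\mu$ there is a random number $Y_*$ such that, for $t\in\{T_1,T_2\}$ and $|n-t|\le Cw$,
\[
Y_n(t)=O(\mu^2R),\qquad Y_n(t)=Y_n^0(t)+Y_*+O(\sqrt w/\mu).
\]
\end{lemma}

\begin{proof}
Integrating (\ref{tailb}) gives $\langle(U(x,0)-U(0,0))^2\rangle\le\Lambda x$ for $1\le x\le1/\eps$. By dyadic decomposition and the monotonicity of $h$, the mean oscillation of $U(\cdot,0)$ on an interval of length $R^2$ is at most $\Lambda R$. Apply the maximal ergodic inequality to successive intervals on both sides of the origin. Outside an event of probability $\Lambda/\mu$, it gives $|U(x,0)|\le\mu(R+|x|/R)$ for all $x$, and hence
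\begin{equation}\label{flat}
|Y_m(0)|\le2\mu(R+|m|/R)\qquad\text{for all }m .
\end{equation}
For $Y^0$ the same holds w.o.p.\ with $\lambda$ in place of $2\mu$.

Let $\bar G=G-(n-m)-\Delta$. By (B1), summed over $m$, we have w.o.p.
\begin{equation}\label{parab}
\bar G=-(1+o(1))\bigl(\sqrt j-\sqrt\Delta\bigr)^2+O(\lambda\Delta^{1/3})
\end{equation}
for all $m\le n$, all $|n|\le\eps^{-2}$, and all pairs of distinct times in $\{0,T_1,T_2\}$. Adding $\lambda\eps j$ does not change (\ref{parab}), because $\Delta\le\eps^{-3/2}$.

Let $\hat X$ be the Brownian system started from $X(0)$. Take $t\in\{T_1,T_2\}$ and $|n-t|\le R^2$. For $|m|\ge3R^2$ the square in (\ref{parab}) is at least $c\min(m^2/R^3,|m|)$. Comparison with $m=0$ shows that the exit labels of $\hat X$ and $X^0$ satisfy $|m|\le C\mu R^2$. So does the maximizer in (\ref{upper}), once each $\zeta_p$ is replaced by $\lambda$. It also shows that $\hat Y_n(t)$ and $Y^0_n(t)$ are $O(\mu^2R)$.

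For such $m$, (\ref{flat}) gives $X_{m+i}(0)-X_m(0)\ge\max(0,i/2-C\mu^2R)$. The minimum in Lemma~\ref{lower} is therefore within $1$ of $X_m(0)$. That lemma and (\ref{upper}) give
\begin{equation}\label{close}
|X_n(t)-\hat X_n(t)|\le1+C\lambda\eps R^3\le\sqrt w/\mu .
\end{equation}

Next we use the comparison method of Cator and Pimentel~\cite{CP}. Start Brownian systems from $X^\pm(0)=(1\pm\beta)X^0(0)$, with $\beta=\mu^2/R$. At time $T_1$ and for $|n-T_1|\le R^2$, the value of $Y^\pm_m(0)+\bar G$ at $m=\pm\mu^2R^2$ is $(3/4+o(1))\mu^4R$. For $\pm m\le C\mu R^2$ it is at most $C\mu^3R$. So the exit labels of $\hat X$ lie between those of $X^-$ and $X^+$.

By (B4), each spacing of $\hat X$ and of $X^0$ in the window $|n-T_1|\le\mu^8w$ lies between the corresponding spacings of $X^-$ and $X^+$. The differences of the latter are nonnegative, and by (B2) their sum has mean $O(\beta\mu^8w)=O(\sqrt w/\mu^2)$. Outside an event of probability $C/\mu$, the difference $\hat X_n(T_1)-X^0_n(T_1)$ thus equals a constant $Y_*$ up to $\sqrt w/\mu$ throughout the window.

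Finally consider a maximizing path of $\hat X$ or $X^0$ to $(n,T_2)$, where $|n-T_2|\le Cw$. Its centered value is $O(\mu^2R)$. The initial term and the part before $T_1$ contribute at most $C\mu^2R$. So the part after $T_1$ has $\bar G\ge-C\mu^2R$, and (\ref{parab}) gives $|j-\Delta|\le C\mu\sqrt{R\Delta}\le C\mu^7w$ for that part. The path therefore passes through the window at time $T_1$. Consequently $\hat X_n(T_2)-X^0_n(T_2)$ also equals $Y_*$ up to $\sqrt w/\mu$. Together with (\ref{close}) this proves the lemma. \qed
\end{proof}

\subsubsection{Proof of the theorem.}
For smooth, real, compactly supported $\phi$ define
\begin{align*}
Z(\phi,t)&=w^{-1/2}\Bigl[\sum_n\phi\Bigl(\frac{X_n(t)-2t}w\Bigr)-w\int\phi\Bigr]\\
&=w^{-1/2}\int\phi'(x)\bigl[U(2t+wx,t)-U(2t,t)\bigr]dx,\\
Z^0(\phi,t)&=w^{-3/2}\sum_n\phi'\Bigl(\frac{n-t}w\Bigr)\bigl[Y^0_n(t)-Y^0_{\lfloor t\rfloor}(t)\bigr].
\end{align*}
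Insert $X_n-2t=n-t+Y_n$ in the first line and expand. By Lemma~\ref{equil} the second order term is $O(\mu^4R^2w^{-3/2})=O(\mu^{-22})$. Constants in $Y_n$ are negligible, since $\sum_n\phi'((n-t)/w)=O(1)$. Hence $Z-Z^0=O(1/\mu)$ at $T_1$ and $T_2$, outside an event $\mathcal E$ of probability $\Lambda/\mu$.

The second expression for $Z$ and Lemma~\ref{tail}, split at $H=\mu^{1/4}\sqrt w$, give
\[
\langle Z^2\,1_{\mathcal E}\rangle\le\Lambda(\mu^{-1/2}+\eps w)\to0 .
\]
By (B2), $Z^0$ has bounded fourth moments. So $Z-Z^0\to0$ in mean square.

To compute the covariance of $Z^0$, let $A,A'$ be the values of $w^{-1/2}Y^0(T_2)$ at the labels $T_2+xw$ and $T_2$. Let $B,B'$ be those of $w^{-1/2}Y^0(T_1)$ at $T_1+yw$ and $T_1$. Then
\[
2(A-A')(B-B')=(A-B')^2+(A'-B)^2-(A-B)^2-(A'-B')^2 .
\]
By (B2) and (B3), $A-B$ has a limit law with second moment $\frac12\tau^{2/3}g((x-y)\tau^{-2/3})$, and similarly for the other three differences on the right. The left side is uniformly integrable by (B2). We may therefore compute its limiting mean in any joint subsequential limit. After integration against $\psi'(x)\phi'(y)$ only the term $(A-B)^2$ survives. Two integrations by parts give
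\begin{equation}\label{cov}
\langle Z(\phi,T_1)Z(\psi,T_2)\rangle\to\iint\psi(x)\phi(y)\,\tau^{-2/3}f\Bigl(\frac{x-y}{\tau^{2/3}}\Bigr)dx\,dy .
\end{equation}
At equal times the limit is $\int\phi\psi$, by (B2).

In the original units the argument of $\phi$ in $Z$ is $\pm(r_n-v_*t)/l$, up to the common shift. The lower sign applies to cars. The difference $T_2-T_1$ amounts to $(\tau+o(1))\,l^{3/2}/\Gamma$ steps. Let $S_\eps(dq,d\nu)$ be the rescaled measure on the left of (\ref{main}). By Poisson summation, lattice transforms of the test functions may be replaced by continuous ones, with errors smaller than every power of $1/l$. Since $f$ is even, (\ref{cov}) becomes
\[
\int\overline{\hat\phi(q)}\,\hat\psi(q)\,e^{-i\nu\tau_\eps}\,S_\eps(dq,d\nu)\to
\int\frac{dq}{2\pi}\,\overline{\hat\phi(q)}\,\hat\psi(q)\,\hat f(q|\tau|^{2/3}).
\]
This holds whenever $\tau_\eps\in\Gamma l^{-3/2}\mathbb Z$ tends to $\tau\ne0$, and also for $\tau_\eps=\tau=0$.

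Taking for $\psi$ the translates of $\phi$, we obtain the convergence of the characteristic functions of the finite measures $|\hat\phi|^2S_\eps$. The limit is continuous. L\'evy's continuity theorem applies: since $|\nu|\le\pi l^{3/2}/\Gamma$, its tightness estimate works with averages over the lattice of values $\tau_\eps$. It follows that $\hat f(|\tau|^{2/3})$ is a characteristic function, and that (\ref{main}) holds with the extra weight $|\hat\phi(q)|^2$. Choosing $\phi$ so that $\hat\phi$ has no zero on the $q$-support of $F$ completes the proof. \qed

\section{Conclusions}

We have derived the position, width and shape of both ridges of the dynamical structure factor from the update rules, for every $v_{\max}$ and without an assumption on the stationary state. In the regime treated, this proves the dynamical exponent $3/2$ and the scaling function predicted in~\cite{dG}. It also corrects the velocities reported in~\cite{LRU}. The free flow ridge is slower than an isolated car by $2P(1-P)\rho$, and the jam velocity varies with the density through the term $2P(1-P)(1-\rho)$. Both corrections exceed the line width. The reported independence of $v_{\max}$ holds to this accuracy, and it extends to the width and shape of the jam ridge.

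The theorem concerns a joint limit of small wave number and small density of cars or holes. It does not settle the limit $k\to0$ at fixed density. Nor does it cover the intermediate densities at which simulations show both ridges together.

\end{document}
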